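\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large \bf How Much of the Supersymmetric Lagrangian\\ Do Six Masses Determine?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
At tree level the two chargino and four neutralino masses determine
$|M_1|$, $|M_2|$, $|\mu|$, both phases and $\tan\beta$ up to a finite
ambiguity. The inverse problem reduces to two explicit plane quartics and
has degree thirteen. At most twelve solutions are physical, and eight can
occur. For generic heavy spectra the sharp bound is four. Because thirteen
is prime, any one further observable from a large class almost always
selects a unique solution, up to CP conjugation.
\end{abstract}

\section{Introduction}

If superpartners are discovered, their masses will have to be turned into
Lagrangian parameters before they say anything about supersymmetry
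breaking. Kane \cite{Kane} argued that at a hadron collider this cannot be
done in general (see also \cite{BK}). Two chargino masses depend on four
parameters, and rates bring in further unknowns, so the count does not
close. In particular he saw no general way to measure $\tan\beta$. He
proposed comparing patterns of signatures instead. Simulations later showed
that distinct models can share the same pattern, mainly through discrete
ambiguities among the charginos and neutralinos \cite{AKTW}.

The count does close when the neutralinos are added, with six masses and
six parameters. That alone proves little, since six nonlinear equations can
have a continuum of solutions. Here I solve them for arbitrary phases and
unknown $\tan\beta$. I show that there is never a continuum, count the
solutions, and find what removes the ambiguity. The results, labeled I--VI,
are statements about the tree-level mass matrices of the minimal
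supersymmetric Standard Model.

The closest earlier inversions need more input or allow fewer parameters.
The four-parameter problem without phases is studied in
\cite{KM1,masses,KS}, and the recent global analysis \cite{GAMBIT} also has
four parameters. With phases, Kneur and Moultaka \cite{KM2} invert the
spectrum given $\tan\beta$ and a chargino mixing angle. Choi, Kalinowski,
Moortgat-Pick and Zerwas \cite{CKMZ} recover all six parameters using
mixing angles from polarized $e^+e^-$ cross sections. I follow
\cite{KM2,CKMZ} in working with characteristic polynomials. I know of no
earlier solution, or count of solutions, for the full complex problem from
masses alone.

\section{Obstacles}

Let $w=m_W^2$, $z=m_Z^2$ and $y=z-w$, so that $w>y>0$. The mass matrices are
\begin{equation}
M_C=\begin{pmatrix}M_2&\sqrt{2w}\sin\beta\\ \sqrt{2w}\cos\beta&\mu\end{pmatrix},
\qquad
M_N=\begin{pmatrix}{\rm diag}(M_1,M_2)&{\bf g}{\bf h}^T\\
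{\bf h}{\bf g}^T&-\mu\sigma_x\end{pmatrix},
\end{equation}
where ${\bf g}=(-\sqrt y,\sqrt w)^T$, ${\bf h}=(\cos\beta,-\sin\beta)^T$,
and $\sigma_x$ is the Pauli matrix. The data are the coefficients of
\begin{align}
\det(\lambda-M_C^\dagger M_C)&=\lambda^2-T\lambda+D,\\
N(\lambda)=\det(\lambda-M_N^\dagger M_N)&=\lambda^4-a\lambda^3+b\lambda^2-c\lambda+d .
\end{align}
I assume that no neutralino is massless. Then $d>0$ and $\mu\neq0$.

The first obstacle is symmetry. The masses are unchanged by the rephasing
$(M_1,M_2,\mu)\to(e^{i\alpha}M_1,e^{i\alpha}M_2,e^{-i\alpha}\mu)$, by complex
conjugation, and by $\tan\beta\to\cot\beta$. I take $1\le\tan\beta<\infty$,
and a \textit{point} will mean a parameter set up to rephasing and
conjugation. Define
\begin{gather}
s=\sin2\beta,\quad t=s^2,\quad m=|\mu|^2,\quad \zeta=s\mu^*,\quad \sigma=mt,\\
x_i=|M_i|^2,\quad u_i={\rm Re}(M_i\zeta^*),\quad v={\rm Re}(M_1M_2^*).
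\end{gather}
Regard $M_1,M_2,\zeta$ as vectors in a plane. Their Gram matrix
\begin{equation}
\Gamma=\begin{pmatrix}x_1&v&u_1\\ v&x_2&u_2\\ u_1&u_2&\sigma\end{pmatrix}
\end{equation}
fixes them up to rotation and reflection. So a point is the same thing as a
choice of $m>0$, $0<t\le1$ and a singular positive semidefinite $\Gamma$
with $\sigma=mt$.

The second obstacle is that all the parameters are mixed together in $N$.
Write $N=\det\left(\begin{smallmatrix}\omega&-M_N\\-M_N^*&\omega\end{smallmatrix}\right)$
with $\omega^2=\lambda$. The mixing block ${\bf g}{\bf h}^T$ has rank one,
so a Schur complement gives
$N=(\lambda-x_1)(\lambda-x_2)(\lambda-m)^2\det(1-S_gS_h)$, where
\[
S_g=\frac{y\,S(M_1)}{\lambda-x_1}+\frac{w\,S(M_2)}{\lambda-x_2},\qquad
S_h=\frac{S(\zeta)}{\lambda-m},\qquad
S(M)=\begin{pmatrix}\omega&M\\M^*&\omega\end{pmatrix}.
\]
Introduce
\begin{equation}\label{defs}
U_1=2yu_1,\quad U_2=2wu_2,\quad W=w^2x_1+y^2x_2,\quad K=W+2wyv .
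\end{equation}
Expanding the $2\times2$ determinant gives
\begin{align}
N={}&(\lambda-x_1)(\lambda-x_2)(\lambda-m)^2+(\lambda-\sigma)(z^2\lambda-K)\nonumber\\
&-(\lambda-m)\big[(2y\lambda+U_1)(\lambda-x_2)+(2w\lambda+U_2)(\lambda-x_1)\big],
\end{align}
which agrees with eq.~(28) of \cite{CKMZ}. With $A_i=x_i+m$ and
$D_i=mx_i-U_i$, the six equations to be solved are
\begin{equation}\label{six}
\begin{aligned}
T&=A_2+2w,\qquad D=D_2+w^2t,\qquad a=A_1+A_2+2z,\\
b&=D_1+D_2+T(a-T)+(w-y)^2,\\
c&=A_1D_2+A_2D_1+2m(wx_1+yx_2)+z^2\sigma+K,\\
d&=D_1D_2-U_1U_2+\sigma K .
\end{aligned}
\end{equation}

\section{Six Masses --- Two Quartics}

The following quantities depend only on the masses:
\begin{gather}
A_1=a-T-2y,\qquad A_2=T-2w,\qquad \delta=A_1-A_2,\\
E=b-D-T(a-T)-(w-y)^2,\qquad \kappa=c-A_1D-A_2E .
\end{gather}
The list $(A_1,A_2,D,E,\kappa,d)$ is equivalent to $(T,D,a,b,c,d)$. The
relation $\delta=|M_1|^2-|M_2|^2$ is the known trace sum rule \cite{MR}.

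For given $(m,t)$ the first five equations in (\ref{six}) have the unique
solution
\begin{equation}\label{solve}
\begin{gathered}
x_i=A_i-m,\quad D_1=E+w^2t,\quad D_2=D-w^2t,\quad U_i=mx_i-D_i,\\
K=\kappa+(w^2\delta-z^2m)t-2m(wx_1+yx_2).
\end{gathered}
\end{equation}
By (\ref{defs}), every entry of $\Gamma$ is now a polynomial in $m$ and $t$.
Put $H=D_1D_2-d$ and define
\begin{align}
F&=mtK-U_1U_2+H\label{F}\\
&=mt(K-w^2\delta)-m^2x_1x_2+m(Dx_1+Ex_2)-d,\label{F2}\\
G&=(K-2W)H+(x_2D_1-x_1D_2)(w^2U_1-y^2U_2)\nonumber\\
&\qquad-mt(w^2x_1-y^2x_2)^2 .\label{G}
\end{align}
Both are quartics in $(m,t)$. A common complex zero will be called a
\textit{solution}.

\bigskip

I. \textit{The points with a given spectrum correspond one-to-one to the
real solutions with $m>0$, $0<t\le1$ and $\Gamma$ positive semidefinite.}
These are the \textit{physical} solutions.

\medskip

The sixth equation in (\ref{six}) is $F=0$, so only the condition
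$\det\Gamma=0$ remains. Expanding,
\begin{align*}
4w^2y^2\det\Gamma={}&\sigma\big[4w^2y^2x_1x_2-(K-W)^2\big]+(K-W)U_1U_2\\
&-y^2x_1U_2^2-w^2x_2U_1^2\\
={}&(K-2W)(U_1U_2-\sigma K)+(x_1U_2-x_2U_1)(w^2U_1-y^2U_2)\\
&-\sigma(w^2x_1-y^2x_2)^2 .
\end{align*}
Since $U_1U_2-\sigma K=H-F$ and $x_1U_2-x_2U_1=x_2D_1-x_1D_2$, this says
\begin{equation}\label{gram}
4w^2y^2\det\Gamma=G-(K-2W)F,
\end{equation}
which proves I. The parameters are then $|\mu|=\sqrt m$,
$\sin2\beta=\sqrt t$ and $|M_i|=\sqrt{x_i}$, and the phases are the angles
encoded in $\Gamma$.

\bigskip

II. \textit{Every spectrum has exactly $13$ solutions if $\delta\ne0$, and
exactly $12$ if $\delta=0$, counted with multiplicity. At most $12$ points
share a spectrum.}

\medskip

No genericity is assumed here. The terms of degree four are
\begin{equation}\label{top}
F_4=-m^2(m-zt)^2,\qquad G_4=mt\,\big[w^4(m-zt)^2-y^4m^2\big].
\end{equation}
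The two projective curves therefore meet at infinity only at the point
$\Pi$ where $m/t=0$. For bounded $m$ and large $t$ we have $D_1,U_2=w^2t+O(1)$
and $D_2,U_1=-w^2t+O(1)$, so
\begin{equation}\label{asym}
G=-w^4t^2\Big[K\big(1+O(1/t)\big)-(w^2-y^2)\delta+O(1/t)\Big].
\end{equation}

The coefficient of $mt^3$ in $G$ is $z^2w^4\neq0$. Hence the curve $G=0$ is
smooth at $\Pi$, with local parameter $1/t$, and $m$ is analytic in $1/t$
along it. There (\ref{asym}) gives $K=(w^2-y^2)\delta+O(1/t)$, and then
(\ref{solve}) gives $m=w^2\delta/z^2+O(1/t)$. Substituting in (\ref{F2}),
\[
F=-\frac{w^2y^2\delta^2}{z^2}\,t+O(1)\quad(\delta\ne0),\qquad
F=-d+O(1/t)\quad(\delta=0).
\]
The intersection multiplicity at $\Pi$ is the order of vanishing of
$F/t^4$, which is $3$ or $4$ respectively. A common component would have to
pass through $\Pi$, so there is none. B\'ezout's theorem now leaves $16-3$ or
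$16-4$ finite solutions.

It remains to exclude thirteen distinct physical solutions when
$\delta\ne0$. Consider the sign of $G$ on the unbounded ends of the real
curve $F=0$. In the coordinates $\xi=m/t$, $\tau=1/t$, the lowest terms of
$F/t^4$ are $\xi(w^2\delta\tau-z^2\xi)$. So $\Pi$ is a node with two real
branches, each with one end at $t\to+\infty$ and one at $t\to-\infty$.

\medskip

(a) On the first branch $m=O(1/t)$, so $K=w^2\delta t+O(1)$ and
$G\sim-w^6\delta t^3$. Its two ends have opposite signs.

(b) On the second $m\to w^2\delta/z^2$, so (\ref{F2}) forces
$K\to w^2\delta$ and $G\sim-w^4y^2\delta t^2$. Its two ends have the same
sign.

(c) Every other end has $m/t\to z$, so $G<0$ by (\ref{top}).

\medskip

By (\ref{gram}), an odd number of ends have $\det\Gamma>0$. On these ends
$\sigma x_2-u_2^2\to-\infty$, so $\Gamma$ has signature $(+,-,-)$. Let
$\mathcal S$ be the relatively open part of the real curve where $\Gamma$
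has this signature.

An even number of half-branches meet at each point of a real algebraic
curve \cite{Milnor}, so each connected component has an even number of
ends. Thus $\mathcal S$ is not a union of components, and it has a limit
point outside itself. At that point $\det\Gamma=0$, so it is a solution, and
$\Gamma$ has at most one positive eigenvalue. Either this solution is
unphysical, or $\Gamma$ has rank at most one. In the second case the gradient
of $\det\Gamma$ vanishes and the solution is multiple. Either way there are at
most twelve distinct physical solutions.

\section{How Many Points --- Four, and Sometimes Eight}

Call a physical solution \textit{stable} if it is simple, $t<1$, and
$\Gamma$ has rank two. By the implicit function theorem it stays real and
physical when the data are varied slightly.

Usually all physical solutions have nearly the same $|\mu|$. We have
$|U_1|\le2y\sqrt{x_1m}\le yA_1$, likewise $|U_2|\le wA_2$, and
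$U_1-U_2=\delta m+D-E-2w^2t$. Hence
\begin{equation}\label{mubound}
\big|\,\delta\,|\mu|^2+D-E-w^2\big|\le yA_1+wA_2+w^2 .
\end{equation}
If $|\delta|$ is comparable to $A_1$ and $A_2$, this fixes $|\mu|^2$,
$|M_1|^2$ and $|M_2|^2$ to within $O(m_Z^2)$. The full spectrum then excludes
exchanges of well separated gauginos and higgsinos, the ``flippers'' of
\cite{AKTW}.

\bigskip

III. \textit{Fix $\theta_W$ and a point with $M_1M_2\mu\ne0$ and}
\begin{equation}\label{generic}
\delta\,(w^2\delta-z^2m)\,\Theta\ne0,\qquad
\Theta=y^2m^2-(w^2+y^2)mx_2+w^2x_1x_2 .
\end{equation}
\textit{If $M_1,M_2,\mu$ are scaled up by a large enough common factor, at
most four points have the resulting spectrum. Four is attained.}

\medskip

It is equivalent to replace $(w,y)$ by $(\eta w,\eta y)$ and let
$\eta\to0$. Mark the values at the given point, computed at $\eta=1$, with a
bar. Write $m=\bar m+\eta e$ and $\alpha_i=\bar x_i-\bar m$. By
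(\ref{mubound}), all physical solutions stay in a bounded region of the
$(e,t)$ plane. From (\ref{solve}),
\begin{align*}
U_i/\eta&\to\hat U_i=\bar U_i+\alpha_ie,\\
K/\eta^2&\to\hat K=\bar K+(w^2\delta-z^2\bar m)(t-\bar t)-2(w\alpha_1+y\alpha_2)e,\\
H/\eta^2&\to\hat H=\bar H-w^2\delta\bar m(t-\bar t).
\end{align*}
So $F/\eta^2$ and $G/\eta^4$ converge, coefficient by coefficient, to the
conics
\begin{align*}
\hat F&=\bar mt\hat K-\hat U_1\hat U_2+\hat H,\\
\hat G&=(\hat K-2\bar W)\hat H+(\bar x_1\hat U_2-\bar x_2\hat U_1)(w^2\hat U_1-y^2\hat U_2)
-\bar mt(w^2\bar x_1-y^2\bar x_2)^2 .
\end{align*}
Their quadratic parts satisfy
\[
\hat G_2+w^2\delta\hat F_2=-\delta\bar\Theta e^2,\qquad
\hat F_2\big|_{e=0}=\bar m(w^2\delta-z^2\bar m)t^2 .
\]
By (\ref{generic}) the conics do not meet at infinity, so they have exactly
four common zeros with multiplicity. By Rouch\'e's theorem in two
variables, a large fixed ball contains exactly four solutions for small
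$\eta$. This proves the bound.

To attain it take $\mu=1$, $\bar x_1=1+y\gamma$, $\bar x_2=1-w\gamma$ and
$\arg M_{1,2}=\phi_+\pm\phi_-$. Condition (\ref{generic}) holds for small
$\gamma\ne0$. Since $w\alpha_1+y\alpha_2=0$, any choice of
$(s,\phi_+,\phi_-)$ gives a common zero of the conics provided that
\[
wU_1+yU_2,\qquad K+(z^2-w^2\delta)t,\qquad U_1U_2-tK+w^2\delta t
\]
take their barred values. At $\gamma=0$, with $X=s\cos\phi_+$ and
$Y=\cos\phi_-$, these three functions are
\[
4wyXY,\qquad (w-y)^2+4wyY^2+z^2t,\qquad 4wyX^2-z^2t .
\]
They are invariant under $\phi_-\to-\phi_-$ and under
\[
(X,Y,t)\to\big(Y,\,X,\,t+4wy(Y^2-X^2)/z^2\big).
\]
Start from $t=X=1/2$ with $Y$ near $1/2$ but different from it. We obtain
four preimages of one value, with distinct $(t,u_1)$ and with $\Gamma$ of
rank two. They are regular because $X^2\ne Y^2$ and $\sin\phi_\pm\ne0$, so
they persist for small $\gamma$. Four distinct zeros of the two conics must
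be simple, so they continue to four stable solutions for small $\eta$.

\bigskip

IV. \textit{There are open sets of spectra, with all masses as large as we
like, each spectrum of which is shared by at least eight points.}

\medskip

So the bound of four does not hold for all heavy spectra. Choose data
\[
A_1=A_2=A,\quad D=q+r,\quad E=q-r,\quad
\kappa=2zq+z^2\epsilon^2,\quad d=q^2+z^2\epsilon^2h^2 .
\]
Put $x=A-m$, $\rho=(w-y)/z$ and
\[
\ell=\frac{m(x+zt)-q}{z},\qquad j=\frac{w^2t+(w-y)x-r}{z}.
\]
Then (\ref{F2}) becomes $F=z^2[\epsilon^2(\sigma-h^2)-\ell^2]$. In the basis
$\zeta$, $\zeta+(yM_1+wM_2)/z$, $(wM_2-yM_1)/z$, the bilinear form $\Gamma$
given by (\ref{solve}) has the matrix
\begin{equation}\label{newgram}
\begin{pmatrix}\sigma&\ell&j-\rho x\\ \ell&\epsilon^2&j\\
j-\rho x&j&(1+\rho^2)x-\sigma+2\ell-\epsilon^2\end{pmatrix}.
\end{equation}

Suppose the curves $\ell=0$ and $j=0$ cross transversally at a real point
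where
\begin{equation}\label{window}
0<t<1,\qquad \rho^2x<\sigma<x,\qquad 0<h^2<\sigma .
\end{equation}
Use $\ell=\epsilon p$ and $j=\epsilon f$ as coordinates nearby. As
$\epsilon\to0$ the equations $F/\epsilon^2=0$ and
$\det\Gamma/\epsilon^2=0$ reduce to
\begin{equation}\label{local}
p^2=\sigma-h^2,\qquad
\sigma f^2+2\rho xpf+\rho^2x^2-h^2\big[(1+\rho^2)x-\sigma\big]=0 .
\end{equation}
The discriminant in $f$ is $4h^2(x-\sigma)(\sigma-\rho^2x)>0$. There are
thus four simple real zeros, and they persist for small $\epsilon\neq0$. At
each one $\sigma>0$ and the leading $2\times2$ minor of (\ref{newgram}) is
$\epsilon^2h^2>0$. Each such crossing therefore yields four stable
solutions.

We need two crossings. On the line $j=0$,
\[
z\ell=(A-x)(y^2x+zr)/w^2-q .
\]
Pick $t'\ne t''$ in the interval $(\rho^2y^2/w^2,\;y^2/w^2)$ and a large
$x'$. Set
\begin{gather*}
x''=x'+\frac{w^2(t'-t'')}{w-y},\qquad r=w^2t'+(w-y)x',\\
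A=x'+x''+\frac{zr}{y^2},\qquad q=\frac{(y^2x'+zr)(y^2x''+zr)}{w^2y^2}.
\end{gather*}
Then $(x',t')$ and $(x'',t'')$ lie on $j=0$ and are the two simple roots of
$\ell$ there. As $x'\to\infty$ both have $m/x\to w^2/y^2$, so
(\ref{window}) holds at both for small $h$. This gives eight stable
solutions, which proves IV.

These points have $|M_1|\simeq|M_2|$ and $|\mu|\simeq3.5\,|M_2|$, with
$\tan\beta$ between about $7$ and $12$.

\section{What Is Gained From One More Observable}

Consider an observable $\mathcal O$ that is a rational function of $m$, $t$
and the entries of $\Gamma$. Its coefficients may be built from the six
masses by arithmetic and square roots, so two-body phase space factors are
allowed. Fix analytic branches of these coefficients on a connected open
set of spectra.

\bigskip

V. \textit{Either $\mathcal O$ has the same value at all thirteen solutions
identically in the masses, or for almost every spectrum it has thirteen
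different values. In the second case the six masses and $\mathcal O$ almost
always determine the point uniquely.}

\medskip

Let $\mathcal V\subset\mathbb C^7$ be the hypersurface $\det\Gamma=0$, with
coordinates $m,t,x_i,u_i,v$. Its equation
\[
t\,m(x_1x_2-v^2)+(2vu_1u_2-x_1u_2^2-x_2u_1^2)=0
\]
is linear in $t$ with coprime coefficients, so $\mathcal V$ is irreducible.
Equations (\ref{six}) map $\mathcal V$ to $\mathbb C^6$, and the fibers are
the solution sets counted in II. The function field $L$ of $\mathcal V$
therefore has degree $13$ over $k=\mathbb C(T,D,a,b,c,d)$.

Let $k'$ be $k$ with the masses and the other square roots adjoined. This
requires solving only quadratics and a quartic, so $[k':k]$ has no prime
factors except $2$ and $3$. Hence $Lk'$ still has degree $13$ over $k'$. An
extension of prime degree has no intermediate fields. So either
$\mathcal O\in k'$, which is the first case, or $\mathcal O$ generates $Lk'$.
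In that case its minimal polynomial has degree $13$ and nonzero
discriminant, and $m,t$ are polynomials in $\mathcal O$ over $k'$. The
spectra where the discriminant or a denominator vanishes have measure
zero. This proves V.

\medskip

By II the quartics share no component, so no line contains more than four
solutions. Both $m$ and $t$ therefore fall in the second case, and either of
the following is enough:

\medskip

(a) The higgsino fraction of the lighter chargino, averaged over
chiralities, which fixes its vector coupling to the $Z$. It equals
$\frac12[1+(A_2-2m)/\sqrt{T^2-4D}\,]$.

(b) The slepton splitting
$m_{\tilde e_L}^2-m_{\tilde\nu}^2=w\sqrt{1-t}$.

\medskip

It also follows that $|\mu|$ is given by no general formula in radicals. In
the construction of IV the two crossings have different $\sigma$ for large
$x'$. Choosing $h^2$ between these values gives, by (\ref{local}), four
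simple real and four simple nonreal solutions. This persists for nearby
generic real data, where the polynomial for $m$ is irreducible of degree
$13$ over a real field. By Galois's theorem, if an irreducible polynomial of
prime degree is solvable, any two roots generate all the others. Two real
roots cannot generate a nonreal one.

\section{$\tan\beta$ and CP Violation From Masses}

One can bound $\tan\beta$ without solving the quartics. Let
$\Delta=\mu^2M_1M_2-\mu s(wM_1+yM_2)$. Up to sign this is $\det M_N$, so
$\Delta=\sqrt d\,e^{i\chi}$ with a rephasing invariant phase $\chi$.

\bigskip

VI. \textit{Every point satisfies}
\begin{equation}\label{sumrule}
d-DE=\big[(w^2+y^2)D-2wy\sqrt d\,\cos\chi\big]\,t-w^2y^2t^2 .
\end{equation}
\textit{Hence, whenever the denominator on the right below is positive,}
\begin{equation}\label{bracket}
\frac{d-DE}{(w^2+y^2)D+2wy\sqrt d}\le\sin^22\beta\le
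\frac{d-DE}{(w^2+y^2)D-2wy\sqrt d-w^2y^2}.
\end{equation}

\medskip

To see this, factor $\Delta+wyt=(\mu M_1-ys)(\mu M_2-ws)$. The squared
moduli of the two factors are $D_1+y^2t=E+(w^2+y^2)t$ and $D$. Taking the
squared modulus of both sides gives (\ref{sumrule}), and (\ref{bracket})
follows from $|\cos\chi|\le1$ and $0<t\le1$.

For heavy spectra $\sqrt d/D\to|M_1/M_2|$. If this ratio is $1/2$, the upper
and lower bounds on $\sin2\beta$ differ by a factor of about $1.3$, whatever
the phases. For real parameters $\cos\chi=\pm1$, and (\ref{sumrule}) is a
quadratic equation for $\sin^22\beta$.

If CP is conserved, $\Gamma$ has rank one, and we saw in II that the
solution is then multiple. So a spectrum whose solutions are all simple
requires CP violation. The overall sign of the phases still needs a CP-odd
measurement, such as the triple products discussed in \cite{Kane}.

\section{Concluding Remarks}

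Would mass-squared differences be enough? They would not. The map from
parameters to masses is locally invertible at almost every point, so the
six squared masses can be shifted by a small common amount. The five
differences leave a curve of points, an exact form of the ``sliders'' of
\cite{AKTW}.

Is twelve the true maximum? I have not settled this. Thirteen is the exact
algebraic degree, and four is sharp under the conditions of III. Over all
spectra I have shown only that the largest number of physical solutions
lies between eight and twelve.

Can the inversion be done with real data? That requires all six states and
high precision. For $|M_1|=200$ GeV, $|\mu|=400$ GeV and $\tan\beta=10$,
eq.~(\ref{sumrule}) makes $(d-DE)/d$ of order
$(w^2+y^2)t/|\mu M_1|^2\simeq3\times10^{-4}$. Loop corrections matter at
this level and depend on other sectors. They must be subtracted first, for
example iteratively as in \cite{KS}, and I make no claim about the number of
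solutions of the loop-corrected equations. At tree level, however, this
sector has enough observables. Six masses leave a short computable list of
Lagrangians, $\tan\beta$ and phases included, and one more suitable
measurement almost always picks one of them.

\end{document}
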